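\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Square Integer Heffter Arrays from a Zigzag Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer Heffter array $H(n;k)$ is a partially filled $n\times n$ array whose entries have absolute values $1,2,\dots,nk$, such that every row and column has $k$ entries and sum $0$. By work of Archdeacon, Dinitz, Donovan and Yaz{\i}c{\i}, completed by Dinitz and Wanless, one exists exactly when $3\leq k\leq n$ and $nk\equiv 0,3\pmod 4$. We give a short, self-contained proof of the whole theorem. All the cases with $k$ odd come from a single zigzag labeling of a cycle, with the signs reversed on one interval. No small order needs separate treatment.
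\end{abstract}

\section{Introduction and two examples}

By a \emph{line} of an array we mean a row or a column. For positive integers $n$ and $k$, an \emph{integer Heffter array} $H(n;k)$ is an $n\times n$ array, partially filled with integers, in which
\begin{enumerate}
\item every line has exactly $k$ filled cells,
\item every line has sum $0$, and
\item the absolute values of the entries are $1,2,\dots,nk$.
\end{enumerate}
An array is \emph{shiftable} if every line has as many positive entries as negative ones. We write $H_s(n;k)$ for a shiftable $H(n;k)$.

Heffter arrays are due to Archdeacon \cite{A}, who required the sums to vanish only modulo $2nk+1$. He used them to build face $2$-colorable embeddings of complete graphs; see \cite{PD} for a survey. Our purpose is to give a simple proof of the following known theorem.

\begin{theorem}\label{main} {\rm \cite{ADDY,DW}}
{\rm (a)} An $H(n;k)$ exists if and only if $3\leq k\leq n$ and $nk\equiv 0,3\pmod 4$.

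{\rm (b)} An $H_s(n;k)$ exists if and only if $k$ is even, $4\leq k\leq n$ and $nk\equiv 0\pmod 4$.
\end{theorem}

Archdeacon, Dinitz, Donovan and Yaz{\i}c{\i} \cite{ADDY} proved (b), and proved (a) except when $k\equiv 1\pmod 4$. For $k=3$ they used two tables of currents due to Youngs \cite{Y}. For $k\equiv 1\pmod 4$ they obtained partial results from ten auxiliary $4\times 4$ arrays and a product construction, and they conjectured the rest. Dinitz and Wanless \cite{DW} proved the conjecture by direct constructions. Their $H(n;5)$ for $n\equiv 3\pmod 4$ is specified by fourteen arithmetic progressions and fifteen further cells, and $n\equiv 0\pmod 4$ is treated separately. The former array is still the starting point of the recent construction in \cite{PKY}, where it is reproduced.

We keep the plan of \cite{ADDY,DW}, which is to find arrays with small $k$ and then increase $k$ in steps of four. The simplification is in the odd cases, where most of the work lies. We label the edges of one or two cycles on $n$ vertices, so that a single sum at each vertex accounts for both a row and a column. The four families with $k=3$ or $k=5$ then follow from two identities satisfied by one sequence. The earlier results are cited only for credit; none is assumed.

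Rows and columns are indexed by $\Z_n=\{0,1,\dots,n-1\}$. The \emph{diagonal} $D_d$ consists of the cells $(i,i+d)$ with $i\in\Z_n$, and $D_d,D_{d+1}$ are \emph{consecutive}. The \emph{support} of an array is the set of absolute values of its entries. As in \cite{ADDY}, for $x\geq 0$ we let $A\pm x$ be the result of increasing the absolute value of every entry of $A$ by $x$, keeping its sign. If $A$ is shiftable, this does not change any line sum.

\begin{lemma}\label{necessary}
The conditions in Theorem \ref{main} are necessary.
\end{lemma}

\begin{proof}
Clearly $k\leq n$. One or two nonzero integers with distinct absolute values cannot have sum $0$, so $k\geq 3$. The sum of all the entries is $0$ and has the same parity as $1+2+\dots+nk$, so $nk\equiv 0,3\pmod 4$. In a shiftable array $k$ is even, and hence $k\geq 4$ and $nk\equiv 0\pmod 4$.
\end{proof}

\begin{example}\label{ex}
Here are the $H(7;5)$ and the $H(8;5)$ given by Theorem \ref{k1}.
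{\small
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{|r|r|r|r|r|r|r|}\hline
-3&21&&22&-29&&-11\\ \hline
-8&-5&14&&30&-31&\\ \hline
&-15&-4&20&&32&-33\\ \hline
-35&&-9&-6&16&&34\\ \hline
28&-27&&-13&2&10&\\ \hline
&26&-25&&-19&1&17\\ \hline
18&&24&-23&&-12&-7\\ \hline
\end{array}
\qquad
\begin{array}{|r|r|r|r|r|r|r|r|}\hline
3&24&-32&&25&&&-20\\ \hline
-9&-6&16&&&35&-36&\\ \hline
33&-17&-5&23&&-34&&\\ \hline
&&-10&-4&15&&37&-38\\ \hline
-40&&&-18&8&11&&39\\ \hline
&-30&31&&-22&2&19&\\ \hline
&29&&-28&&-14&1&12\\ \hline
13&&&27&-26&&-21&7\\ \hline
\end{array}
\]}
\end{example}

Section \ref{even} treats even $k$. Section \ref{three} introduces labeled cycles and treats $k\equiv 3\pmod 4$, and Section \ref{one} treats $k\equiv 1\pmod 4$. The cases are assembled in Section \ref{conclusion}.

\section{Even values of $k$}\label{even}

We begin with the step from $k$ to $k+4$. It appears in \cite{ADDY} for four consecutive diagonals. The version with two separate pairs of diagonals is from \cite{DW}, and was generalized in \cite{CDDY}. We regard the empty $n\times n$ array as an $H_s(n;0)$.

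\begin{lemma}\label{add}
Suppose that an $H(n;k)$ has $2s$ disjoint pairs of consecutive empty diagonals. Then it extends to an $H(n;k+4s)$, which is shiftable if the original array is.
\end{lemma}

\begin{proof}
For $x\geq 0$, define an array $P(d,x)$ by placing
\[
x+2i+1 \text{ in cell } (i-d,\,i),\qquad -(x+2i+2) \text{ in cell } (i-d,\,i+1)\qquad (0\leq i\leq n-1).
\]
It fills $D_d$ and $D_{d+1}$, is shiftable, and has support $\{x+1,\dots,x+2n\}$. Every row has sum $-1$, column $0$ has sum $1-2n$, and every other column has sum $1$. These sums do not depend on $d$ or $x$. So if $D_d,D_{d+1}$ and $D_e,D_{e+1}$ are two of the empty pairs, then inserting $P(d,nk)$ and $-P(e,nk+2n)$ gives an $H(n;k+4)$. Do this $s$ times.
\end{proof}

\begin{corollary}\label{k0}
If $k\equiv 0\pmod 4$ and $4\leq k\leq n$, then there is an $H_s(n;k)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{add} to the empty array, pairing off $D_0,D_1,\dots,D_{k-1}$ in order.
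\end{proof}

The three blocks in the next proof form the first two rows of the $H_s(8;6)$ in \cite{ADDY}. We position them differently, so that Lemma \ref{add} applies.

\begin{theorem}\label{k2}
If $k\equiv 2\pmod 4$, $n$ is even and $6\leq k\leq n$, then there is an $H_s(n;k)$.
\end{theorem}

\begin{proof}
Write $n=2h$ and $k=6+4s$, so that $h\geq 3$. The shiftable blocks
\[
U_0=\begin{array}{|r|r|}\hline -1&5\\ \hline 3&-4\\ \hline\end{array}\qquad
U_1=\begin{array}{|r|r|}\hline 2&-7\\ \hline -6&8\\ \hline\end{array}\qquad
U_2=\begin{array}{|r|r|}\hline -9&10\\ \hline 11&-12\\ \hline\end{array}
\]
together have support $\{1,\dots,12\}$. Their row sums $(4,-1)$, $(-5,2)$, $(1,-1)$ add up to $(0,0)$, and so do their column sums $(2,1)$, $(-4,1)$, $(2,-2)$. For $0\leq i<h$ and $c=0,1,2$, place $U_c\pm 12i$ in rows $i,i+h$ and columns $j,j+h$, where $j$ is the remainder of $i+c$ modulo $h$. Each such pair of rows, and each such pair of columns, receives one shifted copy of each block. The result is an $H_s(n;6)$.

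The diagonals $D_3,\dots,D_{h-1}$ and $D_{h+3},\dots,D_{n-1}$ are empty. Each of these two runs has $h-3\geq 2s$ members, so Lemma \ref{add} gives an $H_s(n;k)$.
\end{proof}

\section{$H(n;k)$ for $k\equiv 3\pmod 4$}\label{three}

\subsection{Labeled cycles}

Let $n\geq 3$. A \emph{labeled cycle} is a cycle through all the elements of $\Z_n$, whose edges carry labels with absolute values $\frac12,\frac32,\dots,n-\frac12$ in some order. The \emph{weight} of a vertex is the sum of the labels on its two edges. The \emph{length} of an edge $\{u,v\}$ is $\min(|u-v|,\,n-|u-v|)$.

\begin{lemma}\label{cycles}
Let $C_1,\dots,C_r$ be edge-disjoint labeled cycles, and let $W(v)$ be the sum of the weights of $v$ in these cycles. If the numbers $|W(v)|$ are $1,2,\dots,n$ in some order, then there is an $H(n;2r+1)$. Its filled cells lie on $D_0$ and on the diagonals $D_{\pm\ell}$, where $\ell$ ranges over the lengths of the edges.
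\end{lemma}

\begin{proof}
Orient $C_j$ cyclically and let $c=2jn+\frac12$. For each arc $u\to v$ of $C_j$, with label $y$, place
\[
y+c \text{ in cell } (u,v),\qquad y-c \text{ in cell } (v,u).
\]
These two integers have absolute values $c+y$ and $c-y$. Hence the $2n$ entries coming from $C_j$ have support $\{(2j-1)n+1,\dots,(2j+1)n\}$.

Let $y$ and $y'$ be the labels on the arcs of $C_j$ leaving and entering $v$. Row $v$ receives $y+c$ and $y'-c$, while column $v$ receives $y-c$ and $y'+c$. Both pairs add up to the weight $y+y'$. Since the cycles are edge-disjoint, no cell is used twice. Placing $-W(v)$ in cell $(v,v)$ for each $v$ now makes every line sum $0$ and supplies the absolute values $1,\dots,n$.
\end{proof}

\subsection{The zigzag}

The following sequence is a signed form of the familiar graceful labeling of a path \cite{R}:
\[
(t_1,t_2,\dots,t_n)=\left(n-\tfrac12,\ -\tfrac12,\ n-\tfrac32,\ -\tfrac32,\ \dots\right).
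\]
That is, $t_i=n-i/2$ for odd $i$ and $t_i=-(i-1)/2$ for even $i$. The absolute values of the terms are $\frac12,\frac32,\dots,n-\frac12$, and for $1\leq i\leq n-1$ we have
\begin{equation}\label{identities}
t_i+t_{i+1}=n-i,\qquad
t_i-t_{i+1}=\begin{cases} n&\text{if $i$ is odd,}\\ 1-n&\text{if $i$ is even.}\end{cases}
\end{equation}

For $0\leq a<b\leq n-1$, let $Z(a,b)$ be the cycle $(0,1,\dots,n-1)$ in which, for $1\leq i\leq n$, the edge $\{i-1,i\}$ has label $-t_i$ if $a<i\leq b$ and label $t_i$ otherwise. By \eqref{identities}, the weight of a vertex $i\notin\{0,a,b\}$ is
\begin{equation}\label{ordinary}
w(i)=\begin{cases} -(n-i)&\text{if } a<i<b,\\ n-i&\text{otherwise.}\end{cases}
\end{equation}
The remaining weights are
\begin{equation}\label{special}
w(a)=t_a-t_{a+1}\ \ (\text{if } a>0),\qquad w(b)=t_{b+1}-t_b,\qquad
w(0)=\begin{cases} t_n+t_1&\text{if } a>0,\\ t_n-t_1&\text{if } a=0.\end{cases}
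\end{equation}

For $k=3$, the next proof gives the arrays that \cite{ADDY} derives from the currents of Youngs \cite{Y}, up to negation, transposition and indexing.

\begin{theorem}\label{k3}
If $k\equiv 3\pmod 4$, $n\equiv 0,1\pmod 4$ and $3\leq k\leq n$, then there is an $H(n;k)$.
\end{theorem}

\begin{proof}
Let $p=\lfloor n/2\rfloor$, which is even.

If $n=2p$, take $Z(1,p)$. By \eqref{identities} and \eqref{special} we have $w(1)=n$, $w(p)=n-1$ and $w(0)=p$. By \eqref{ordinary}, the other weights have absolute values $1,\dots,n-2$ with $p$ omitted.

If $n=2p+1$, take $Z(0,p+1)$. Then $w(p+1)=-n$ and $w(0)=-p$. The other weights have absolute values $1,\dots,n-1$ with $p$ omitted.

In both cases Lemma \ref{cycles} gives an $H(n;3)$ in which $D_2,\dots,D_{n-2}$ are empty. There are $n-3\geq k-3$ of these diagonals, so Lemma \ref{add} gives an $H(n;k)$.
\end{proof}

\section{$H(n;k)$ for $k\equiv 1\pmod 4$}\label{one}

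Here we use two cycles. The first is a zigzag with mostly positive weights on one half of the vertices and mostly negative weights on the other. The second crosses back and forth between the halves, and moves each of the weights \eqref{ordinary} one step towards zero.

Although it is not presented in this way, the array of Dinitz and Wanless \cite{DW} for $n\equiv 3\pmod 4$ also has the form described in Lemma \ref{cycles}, on the same five diagonals as ours. The labels below are different, and they serve for $n\equiv 0\pmod 4$ as well.

\begin{theorem}\label{k1}
If $k\equiv 1\pmod 4$, $n\equiv 0,3\pmod 4$ and $5\leq k\leq n$, then there is an $H(n;k)$.
\end{theorem}

\begin{proof}
Note that $n\geq 7$, and that $p=\lfloor n/2\rfloor$ has the same parity as $n$. The first cycle is $Z(p,n-1)$, with weights $w$. The second is
\[
(v_0,v_1,\dots,v_{n-1})=(0,\ p,\ n-1,\ p-1,\ n-2,\ p-2,\ \dots),
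\]
except that the vertices $1$ and $2$ are interchanged when $n$ is even. Thus the vertices with odd subscripts are $1,\dots,p$, and those with positive even subscripts are $p+1,\dots,n-1$.

If $n$ is odd, every edge of the second cycle has length $p$. If $n$ is even, the cycle ends with $3,\,p+2,\,1,\,p+1,\,2$ before returning to $0$. Its last edge then has length $2$, and all the others have length $p-1$ or $p$. In neither case is there an edge of length $1$, so the two cycles are edge-disjoint.

For $0\leq j\leq n-1$, give the edge $\{v_j,v_{j+1}\}$ the label $(-1)^{j+1}(n-j-\frac12)$, where $v_n=v_0$. The resulting weights are $w'(v_j)=(-1)^j$ for $1\leq j\leq n-1$, while $w'(0)$ is $1-n$ for even $n$ and $-n$ for odd $n$. Together with \eqref{identities}--\eqref{special}, this gives the following table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c||c|c|c|}\hline
&\text{vertex } i& w(i)& w'(i)& |w(i)+w'(i)|\\ \hline\hline
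\text{both cases}&1\leq i<p& n-i&-1& n-i-1\\
&p<i<n-1& -(n-i)&1& n-i-1\\ \hline
&p&1-n&-1&n\\
n=2p,\ p\text{ even}&n-1&-n&1&n-1\\
&0&p&1-n&n-p-1\\ \hline
&p&n&-1&n-1\\
n=2p+1,\ p\text{ odd}&n-1&n-1&1&n\\
&0&n+p&-n&n-p-1\\ \hline
\end{array}
\]
In the last column, the first two rows give $1,\dots,n-2$ with $n-p-1$ omitted. The other three vertices give $n-p-1$, $n-1$ and $n$. By Lemma \ref{cycles} there is an $H(n;5)$.

Let $m=\lceil n/2\rceil$, which is even. Every edge has length $1$, $2$, $m-1$ or $m$, so the diagonals $D_3,\dots,D_{m-2}$ and $D_{n-m+2},\dots,D_{n-3}$ are empty. Each of these two runs has $m-4$ members. Write $k=5+4s$. Since $k\leq 2m$ and $4$ divides $2m$, we have $k\leq 2m-3$, that is, $2s\leq m-4$. Lemma \ref{add} now gives an $H(n;k)$.
\end{proof}

\begin{example}
For $n=7$ the two cycles are as follows, with the labels listed in order starting from vertex $0$.
\[
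\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
(0,1,2,3,4,5,6):& \frac{13}2,\ -\frac12,\ \frac{11}2,\ \frac32,\ -\frac92,\ \frac52,\ \frac72\\
(0,3,6,2,5,1,4):& -\frac{13}2,\ \frac{11}2,\ -\frac92,\ \frac72,\ -\frac52,\ \frac32,\ -\frac12
\end{array}
\]
The total weights of the vertices $0,1,\dots,6$ are $3,5,4,6,-2,-1,7$. Lemma \ref{cycles} turns these data into the $H(7;5)$ of Example \ref{ex}.
\end{example}

\section{Conclusion}\label{conclusion}

The table below lists, for each residue of $k$ modulo $4$, the values of $n$ for which $nk\equiv 0,3\pmod 4$, and the result that provides the arrays.

\begin{center}
\begin{tabular}{|c||c|c|}\hline
$k$ mod $4$& $n$ mod $4$& construction\\ \hline\hline
$0$& $0,1,2,3$& Corollary \ref{k0}\\ \hline
$1$& $0,3$& Theorem \ref{k1}\\ \hline
$2$& $0,2$& Theorem \ref{k2}\\ \hline
$3$& $0,1$& Theorem \ref{k3}\\ \hline
\end{tabular}
\end{center}

The arrays for even $k$ are shiftable. Together with Lemma \ref{necessary}, this proves both parts of Theorem \ref{main}.

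For every odd $k$, our arrays are also \emph{strippable} in the sense of \cite{ADDY}: the main diagonal has support $\{1,\dots,n\}$, and deleting it leaves a shiftable array. Indeed, each cycle in Lemma \ref{cycles} and each pair of diagonals in Lemma \ref{add} contributes one positive and one negative entry to every line.

\end{document}
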